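\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,tcolorbox}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newcommand{\X}[1]{\boldsymbol{X_{#1}}}
\newcommand{\Z}[1]{\boldsymbol{Z_{#1}}}
\newcommand{\jw}{\mathrm{j}\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}{\,\mathrm{d}s}

\begin{document}

\begin{flushleft}
{\Large Global Structural Stability of Antithetic Control with Output Inhibition, and Its Limits under Rein Control}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Briat and Khammash showed that an antithetic integral controller which degrades the species it regulates is locally stable, for all gains, on stable and output unstable unimolecular networks. They asked whether this stability is global, and whether it survives for all parameters when a second, activating arm is added to form a rein controller. We answer both questions. The first answer is positive. An explicit Lyapunov function gives global asymptotic stability for all gains, in any dimension, under a condition on the network that is also necessary. The second answer is a dichotomy. If the activating arm acts on the output, the closed loop is globally stable for all parameters; this contains a recent theorem of Jongeneel as a one-species case. If it acts on any upstream species, some gains destabilize every set-point above the basal level. For upstream activation we also prove local stability for all gains at low set-points, find the exact threshold for gene expression, and prove global stability when the activation is weak. The global result for output actuation extends to Michaelis-Menten networks with moderate repression.

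\section{Introduction}

Cells keep many concentrations at fixed levels although their environment changes. When a concentration returns exactly to its former level after a lasting perturbation, one speaks of perfect adaptation, a behavior tied to integral feedback \cite{Yi}. The Antithetic Integral Controller (AIC) realizes integral feedback with two species that sequester each other \cite{BGK}, and it has been built in living cells \cite{Aoki}. Integral action fixes the equilibrium value of the output. It does not guarantee that this value is reached, and the AIC can oscillate even on a gene expression network \cite{BGK,Olsman}.

The global theory of these loops is recent, and it concerns the activating version of the controller (naAIC). For cascades, bounded trajectories have a Poincar\'e-Bendixson property \cite{MWS}. For stable positive linear networks, Wafi, de Oliveira and Sontag proved that all trajectories are bounded \cite{WOS}. For a network with a single species, Jongeneel proved global asymptotic stability for all parameters \cite{Jon}. We know of no earlier theorem giving global convergence for all gains on larger networks.

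Briat and Khammash \cite{BK} studied the inhibiting version (niAIC), in which the controller degrades the output. They proved that its equilibrium is locally exponentially stable for all gains if the network is unimolecular and either stable or output unstable. They left two problems open. The first is global stability, which their frequency-domain method cannot address. The second concerns the Antithetic Integral Rein Controller (AIRC) of \cite{GK}, which has both an activating and an inhibiting arm. They proved its local stability for output unstable networks and small activation gains, and their simulations suggested stability for all set-points and all parameters.

The purpose of this paper is to settle both problems. We show that the niAIC is globally stable whenever it is locally stable, and we determine exactly when this happens. We then show that the AIRC is stable for all parameters on a stable network if and only if both arms act on the output. Further results describe what remains true when they do not. The construction behind the global results and its sources are described in Box~1. All proofs are in the Supplementary Information (SI).

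\subsection*{Reaction Networks}

A unimolecular mass-action network with species $\X1,\dots,\X n$ has dynamics $\dot x=Ax+b_0$, where $b_0\ge0$ and $A$ is Metzler, that is, its off-diagonal entries are nonnegative. The output is $y=x_n$. We write $x=(w,y)$ and $b_0=(b_w,b_{0,n})$, and split $A$ accordingly into blocks $A_{11},A_{12},A_{21},A_{22}$. When $A_{11}$ is Hurwitz stable, we set
\begin{equation}\label{eq:v}
v^T:=\begin{bmatrix}-A_{21}A_{11}^{-1}&1\end{bmatrix}\ge0,\qquad d:=A_{21}A_{11}^{-1}A_{12}-A_{22},\qquad \beta:=v^Tb_0\ge0,
\end{equation}
so that $v^TA=-d\,e_n^T$. For $n=1$ the block $A_{11}$ is empty, counts as Hurwitz stable, and $v=1$.

The numbers $\beta$ and $d$ are the effective production and decay rates of the output. The matrix $A$ is Hurwitz stable if and only if $A_{11}$ is and $d>0$. In that case $g_0:=\beta/d$ is the basal output level. The \emph{output unstable} networks of \cite{BK} are those with $A_{11}$ Hurwitz stable and $d<0$.

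\subsection*{Antithetic Integral (Rein) Controllers}

The controller species $\Z1$ produces a species $\X m$, and $\Z2$ degrades the output. The closed loop is
\begin{equation}\label{eq:CL}
\begin{aligned}
\dot x&=Ax+b_0+e_mk_iz_1-e_nk_pz_2y,\\
\dot z_1&=\mu-\eta z_1z_2,\\
\dot z_2&=\theta y-\eta z_1z_2,
\end{aligned}
\end{equation}
where $\mu,\theta,\eta>0$, and $k_i,k_p\ge0$ are not both zero. The set-point is $r:=\mu/\theta$, and we call $\eta,k_i,k_p$ the gains.

The case $k_i=0$ is the niAIC with output inhibition. (In \cite{BK} its sequestration rate is written $k_p\eta$, which makes no difference here.) The case $k_p=0$ is the naAIC, and $k_i,k_p>0$ is the AIRC. We call the activation \emph{direct} if $m=n$ and \emph{indirect} if $m<n$. The aiAIRC with output inhibition of \cite{BK} has $m=1$. When $k_i>0$ we always assume $v_m>0$, which says that $\X m$ influences the output. Two constants appear throughout:
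\begin{equation}
B:=\beta/r,\qquad \delta:=B-d.
\end{equation}
For a Hurwitz stable $A$, the sign of $\delta$ is that of $g_0-r$.

\subsection*{Perfect Adaptation}

Every equilibrium of \eqref{eq:CL} has $y=r$, so perfect adaptation is a matter of convergence. A set-point is \emph{admissible} if \eqref{eq:CL} has a nonnegative equilibrium. We use the following notion of global convergence.

\begin{define}
An equilibrium of \eqref{eq:CL} is \emph{globally asymptotically stable} if it is Lyapunov stable and attracts every nonnegative solution whose output is not identically zero.
\end{define}

Solutions with $y\equiv0$ exist only when $\beta=0$ and $k_i=0$, since then nothing starts the production of the output. In all other cases the definition covers the whole nonnegative orthant.

\section{Results}

\subsection*{The equilibrium is determined by two scalar equations}

We first recast the equilibrium analysis of \cite{BK} in a form that allows $A$ to be singular. The strengths of the two arms at an equilibrium are
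\[
u_1:=v_mk_iz_1^*/r,\qquad u_2:=k_pz_2^*.
\]

\begin{proposition}\label{prop:eq}
Let $A_{11}$ be Hurwitz stable. The set-point is admissible if and only if $k_ik_p>0$, or $k_i=0$ and $\delta>0$, or $k_p=0$ and $\delta<0$. The nonnegative equilibrium is then unique, and
\begin{equation}\label{eq:u}
u_2-u_1=\delta,\qquad u_1u_2=v_mk_ik_p\theta/\eta .
\end{equation}
\end{proposition}

\subsection*{The niAIC with output inhibition globally stabilizes every unimolecular network that it stabilizes locally}

The following is our main result.

\begin{theorem}\label{th:main}
Let $A$ be Metzler, $b_0\ge0$, $\mu,\theta>0$ and $k_i=0$. The following statements are equivalent:
\begin{enumerate}[(a)]
\item For some $\eta,k_p>0$, the system \eqref{eq:CL} has a nonnegative equilibrium that attracts all nearby nonnegative solutions.
\item $A_{11}$ is Hurwitz stable and $\beta>rd$.
\item For all $\eta,k_p>0$, the system \eqref{eq:CL} has a unique nonnegative equilibrium, which is locally exponentially stable and globally asymptotically stable.
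\end{enumerate}
\end{theorem}

Condition (b) holds for stable networks with $r<g_0$, and for output unstable networks with any $r$. Both local theorems of \cite{BK} for the niAIC on unimolecular networks therefore become global with no added assumption. Condition (b) also covers singular networks with $d=0<\beta$ and output unstable networks with $\beta=0$, which those theorems exclude. By (a), no other unimolecular network can be added to the list.

For stable networks we can also describe what happens when the set-point cannot be reached.

\begin{proposition}\label{prop:sat}
Let $A$ be Hurwitz stable, $k_i=0$ and $r\ge g_0$. Then every nonnegative solution satisfies $x(t)\to-A^{-1}b_0$, $z_1(t)\to\infty$ and $z_2(t)\to0$.
\end{proposition}

On a stable network, the output of the niAIC thus converges to $\min\{r,g_0\}$ for all controller parameters and all nonnegative initial conditions.

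\subsection*{The AIRC is globally stable for all parameters when both arms act on the output}

\begin{theorem}\label{th:direct}
Let $A_{11}$ be Hurwitz stable, $m=n$, and let the set-point be admissible. Then the equilibrium of \eqref{eq:CL} is locally exponentially stable and globally asymptotically stable. In particular, this holds for all $\mu,\theta,\eta,k_i,k_p>0$.
\end{theorem}

This controller has no set-point restriction and no gain restriction, and the network need not be stable. The theorem also allows $k_p=0$. It then says that the naAIC with direct activation is globally stable on every stable unimolecular network when $r>g_0$. The case $n=1$, $k_p=0$ is Jongeneel's theorem \cite{Jon}.

\subsection*{The aiAIRC with output inhibition is not structurally stable above the basal level}

One intermediate species between $\Z1$ and the output is enough to change the conclusion.

\begin{theorem}\label{th:unstable}
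Let $A$ be Hurwitz stable and $m<n$. Fix $k_p>0$ and $\mu,\theta>0$ with $r>g_0$. For every sufficiently large $k_i$, there is an $\eta_0$ such that, for all $\eta>\eta_0$, the Jacobian matrix at the equilibrium has an eigenvalue with positive real part.
\end{theorem}

The mechanism combines two known effects. Under strong sequestration the AIRC behaves like the naAIC above the basal level \cite{BK}, and a high-gain naAIC can oscillate \cite{BGK,Olsman}. Together with Theorem~\ref{th:direct}, this answers the second open problem.

\begin{corollary}
Let $A$ be Hurwitz stable. The equilibrium of \eqref{eq:CL} is stable for all $\mu,\theta,\eta,k_i,k_p>0$ if and only if $m=n$. In that case it is globally asymptotically stable for all these parameters.
\end{corollary}

Instability already occurs in the maturation network simulated in \cite{BK}, with the values used there:
\[
A=\begin{bmatrix}-1&0&0\\1&-2&0\\0&1&-2\end{bmatrix},\quad b_0=5e_1,\quad m=1,\quad \mu=2.5,\quad\theta=1,\quad\eta=100 .
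\]
Take $k_p=1$ and $k_i=62.5$. The equilibrium is $x^*=(11.25,\,5.625,\,2.5)$, $z^*=(0.1,\,0.25)$. Four times the characteristic polynomial is
\[
4s^5+161s^4+780s^3+1523s^2+1400s+3000 .
\]
The first column of its Routh array has the signs $+,+,+,+,-,+$, so two eigenvalues lie in the open right half-plane.

\subsection*{The aiAIRC with output inhibition is structurally stable at low set-points}

The activation gain becomes harmless when the inhibiting arm dominates by a sufficient margin. For $m<n$, define
\begin{equation}\label{eq:KG}
K(s):=A_{21}(sI-A_{11})^{-1}A_{12},\qquad G(s):=A_{21}(sI-A_{11})^{-1}e_m/v_m ,
\end{equation}
and $C:=\sup_{\omega>0}|G(\jw)|\,|\omega-\operatorname{Im}K(\jw)|$. The constant $C$ is finite and depends only on $A$ and $m$.

\begin{theorem}\label{th:low}
Let $A_{11}$ be Hurwitz stable, $m<n$, $k_i,k_p>0$ and $\delta\ge0$. The equilibrium of \eqref{eq:CL} is locally exponentially stable if
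\begin{equation}\label{eq:low}
u_1^2C^2\le\delta(2u_1+\delta)(u_1+B)^2 .
\end{equation}
If $C^2\le\delta(\delta+8B)$, it is locally exponentially stable for all $\eta,k_i,k_p>0$.
\end{theorem}

When $\beta>0$, the last condition holds for all sufficiently low set-points. When $d\le-C$, it holds for every set-point. For gene expression we can give the exact range.

\begin{theorem}\label{th:gene}
Let $m=1$ and $A=\left[\begin{smallmatrix}-\gamma&0\\k&-d\end{smallmatrix}\right]$ with $\gamma,k>0$ and $d\in\mathbb R$. Fix $\mu,\theta>0$. The equilibrium of \eqref{eq:CL} is locally exponentially stable for all $\eta,k_i,k_p>0$ if and only if
\[
\delta\ge0\quad\text{and}\quad\sqrt\gamma\le\sqrt B+\sqrt\delta .
\]
\end{theorem}

Here $\gamma$ and $d$ are the decay rates of the mRNA and of the protein. For $d>0$, the condition reads
\[
r\le g_0\quad\text{if }\gamma\le d,\qquad\qquad r\le\frac{4\gamma d}{(\gamma+d)^2}\,g_0\quad\text{if }\gamma>d .
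\]
If the mRNA decays faster than the protein, structural stability therefore also fails for some set-points below the basal level.

\subsection*{The aiAIRC with output inhibition is globally stable when its activating arm is weak}

\begin{theorem}\label{th:weak}
Let $A_{11}$ be Hurwitz stable, $m<n$, $\beta>0$ and $\delta>0$, and fix $\eta,k_p>0$. There is a $\bar k_i>0$ such that the equilibrium of \eqref{eq:CL} is locally exponentially stable and globally asymptotically stable for all $k_i\in[0,\bar k_i)$.
\end{theorem}

The assumptions hold for output unstable networks with $\beta>0$, so this is the global form of the small-gain theorem in \cite{BK}. They also hold for stable networks with $r<g_0$. The bound $\bar k_i$ does not depend on the initial condition.

\subsection*{Global stability extends to Michaelis-Menten networks with moderate repression}

We now replace $Ax$ in \eqref{eq:CL} by $Ax+N(x)$. Each $N_i$ is a finite sum of activation terms $\alpha x_j/(\kappa+x_j)$ and repression terms $\alpha\kappa/(\kappa+x_j)$, each with its own constants $\alpha,\kappa>0$. Without control, such networks are studied in \cite{BBGL,Sontag}, and their local stability under the niAIC is treated in \cite{BK}. The graph of the network has an edge $j\to i$ if $A_{ij}>0$ or if $N_i$ has a term in $x_j$.

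\begin{theorem}\label{th:MM}
Let $k_i=0$ or $m=n$, and suppose that the closed loop has an equilibrium with $x^*>0$. Assume that
\begin{enumerate}[(a)]
\item every species can be reached, by a path of length zero or more, from $\X n$ or from a species with positive basal rate, and
\item $x_j^*\le4\kappa$ for every repression term $\alpha\kappa/(\kappa+x_j)$.
\end{enumerate}
Then this equilibrium is Lyapunov stable and attracts every solution with a positive initial condition.
\end{theorem}

Neither assumption involves the gains. Assumption (a) holds for strongly connected networks, and (b) is void for cooperative ones. The self-repressing gene simulated in \cite{BK} has $\kappa=1$, its repressor is the output, and its admissible set-points are below $2.57$. It is therefore globally stable at all of them.

Some growth condition on the rates is needed, and the local result of \cite{BK} for general cooperative networks has no global counterpart. Consider $\dot y=1-3y+y^2-k_pz_2y$ with $r=1/4$. This set-point is admissible, and the Jacobian $2r-3$ of the network is negative. However, $F:=y-3-k_pz_2-k_p\theta$ satisfies $\dot F\ge yF\ge F^2$ while it is positive. Every solution with $F(0)>0$ blows up in finite time.

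\section{Discussion}

The stability of these loops depends on where the controller acts. When all actuation is applied to the output, a unimolecular network of any size obeys the same dissipation inequality as a single species, and no choice of gains can prevent convergence. Indirect activation adds a lag that high gains can turn into an instability. This suggests placing both arms of a rein controller on the regulated species. If that is not possible, the set-point should be kept well below the basal level, or the activating arm should be kept weak.

Three questions are not settled here. First, Theorems~\ref{th:low} and~\ref{th:gene} are local, and for indirect activation we prove global stability only for small $k_i$. Second, beyond gene expression, a gap remains between the sufficient condition of Theorem~\ref{th:low} and the necessary condition $\delta\ge0$. Third, we do not know whether assumption (b) of Theorem~\ref{th:MM} can be removed. All our results are deterministic and neglect dilution of the controller species.

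\begin{tcolorbox}
\textbf{Box 1. A Lyapunov function for antithetic control}

\smallskip\small
Let $h(s):=s-1-\ln s$, and normalize the output and the controller by
\[
\xi:=y/r,\quad\zeta_1:=z_1/z_1^*,\quad\zeta_2:=z_2/z_2^*,\qquad a_1:=\mu/z_1^*,\quad a_2:=\mu/z_2^* .
\]
Put $E_i:=x_i^*h(x_i/x_i^*)$ if $x_i^*>0$, and $E_i:=x_i$ if $x_i^*=0$. The function is
\begin{equation}\label{eq:V}
V:=\frac{v^TE}{r}+u_1\underbrace{\left[\frac{(\zeta_1-1)^2}{2a_1}+\frac{h(\zeta_2)}{a_2}\right]}_{W_1}+u_2\underbrace{\left[\frac{h(\zeta_1)}{a_1}+\frac{(\zeta_2-1)^2}{2a_2}\right]}_{W_2}.
\end{equation}
The first term is a weighted relative entropy, a classical tool for reaction networks \cite{HJ} and for coupled population models \cite{LS}. The term $W_1$ is the controller part of Jongeneel's Lyapunov function \cite{Jon}, where it is paired with $\xi\ln\xi-\xi+1$. The term $W_2$ is its mirror image.

\smallskip
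The proof rests on two observations. The function $W_2$ makes the controller passive from the error to $z_2$ around every equilibrium, in the spirit of \cite{HAP}. Moreover, the single output term $h(\xi)$ is compatible with both $W_1$ and $W_2$, so that the two arms can be added together.
\end{tcolorbox}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\LARGE Supplementary Information}\end{center}

\noindent\textbf{Notations.} Inequalities between vectors or matrices are entrywise. The vectors $e_i$ form the standard basis, and $\mathrm j$ is the imaginary unit. We use the notation of Box~1, and write $E=(E_w,E_n)$.

\section{Preliminary definitions and results}

\subsection{Standard tools}

We use the following facts about a Metzler matrix $M$ \cite{BP,FR}.
\begin{itemize}
\item For $t>0$ we have $e^{Mt}\ge0$, and the zero pattern of $e^{Mt}$ does not depend on $t$.
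\item If $M$ is Hurwitz stable, then $-M^{-1}=\int_0^\infty e^{Mt}\,\mathrm dt$ is nonnegative and has the same zero pattern.
\item The largest real part of an eigenvalue of $M$ is itself an eigenvalue, with a nonnegative left eigenvector.
\item (Comparison.) If $\dot p\le Mp+f(t)$, $\dot q\ge Mq+f(t)$ and $p(0)\le q(0)$, then $p(t)\le q(t)$ for $t\ge0$.
\end{itemize}
We also use two results from analysis. Barbalat's lemma states that an integrable, uniformly continuous function on $[0,\infty)$ tends to zero. Hurwitz's theorem states that if analytic functions converge locally uniformly to a limit with an isolated zero, then they eventually have a zero in any given neighborhood of it.

\subsection{Equilibria and solutions}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
The controller equations give $y^*=r$ and $z_1^*z_2^*=\mu/\eta$. Hence $z_1^*,z_2^*>0$, and the second identity in \eqref{eq:u} holds. Given $z_1^*$, the first $n-1$ equations determine a unique $w^*$, which is nonnegative because $-A_{11}^{-1}\ge0$.

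Since $v_n=1$, the remaining equation can be replaced by $v^T\dot x=0$. This reads $-dr+\beta+ru_1-ru_2=0$, which is the first identity. Finally, $u_1>0$ exactly when $k_i>0$, and $u_2>0$ exactly when $k_p>0$. Under these constraints \eqref{eq:u} is solvable exactly in the three listed cases. Its solution is then unique and determines $z^*$.
\end{proof}

The nonnegative orthant is forward invariant, also when Michaelis-Menten terms are present. Solutions exist for all $t\ge0$: we have $\dot z_1\le\mu$, then $x$ is bounded by the solution of a linear system, and $\dot z_2\le\theta y$. A coordinate that is positive at some time stays positive, and $z_1(t)>0$ for $t>0$.

\begin{lemma}\label{lem:pos}
Let $N=0$ and let $A_{11}$ be Hurwitz stable. If $y(t_0)>0$, then for $t>t_0$ we have $y,z_1,z_2>0$, and $w_i>0$ for every $i$ at which $-A_{11}^{-1}(b_w+A_{12}r)$ is positive. If $\beta>0$ or $k_i>0$, then $y\not\equiv0$.
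\end{lemma}
\begin{proof}
The claims on $y,z_1,z_2$ are immediate. The claim on $w$ follows from the zero pattern of $e^{A_{11}t}$ and
\[
w(t)\ge\int_{t_0}^te^{A_{11}(t-s)}\big(b_w+A_{12}y(s)\big)\ds .
\]
Suppose that $y\equiv0$, and that $\beta>0$ or $k_i>0$. Apply the variation of constants formula to $w$ again. It shows that $\dot y(t)>0$ for $t>0$, because $v^Tb_0+v_mk_iz_1>0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:limit}
Consider a bounded nonnegative solution with $\eta z_1z_2\to\mu$. Then $y\to r$, and $z_1,z_2$ are constant along each orbit in its $\omega$-limit set. If $N=0$ and $A_{11}$ is Hurwitz stable, the solution converges to the equilibrium.
\end{lemma}
\begin{proof}
The $\omega$-limit set is compact and invariant, and $\eta z_1z_2=\mu$ on it. Along any of its orbits $\dot z_1=0$, so $z_1$ and $z_2=\mu/(\eta z_1)$ are constant. Then $\dot z_2=0$ gives $y=r$.

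In the unimolecular case, $w$ is a solution, bounded on $\mathbb R$, of a Hurwitz stable linear system with constant input. It is therefore constant. Thus every limit point is an equilibrium, and the equilibrium is unique.
\end{proof}

\section{Dissipation inequalities}

\subsection{The controller}

In normalized variables the controller is
\begin{equation}\label{eq:ctrl}
\dot\zeta_1=a_1(1-\zeta_1\zeta_2),\qquad\dot\zeta_2=a_2(\xi-\zeta_1\zeta_2).
\end{equation}

\begin{lemma}\label{lem:ctrl}
Along positive solutions of \eqref{eq:ctrl},
\[
\dot W_1=-(1-1/\xi)(\zeta_1-\xi)-\Gamma_1,\qquad \dot W_2=(\xi-1)(\zeta_2-1)-\Gamma_2,
\]
where
\[
\Gamma_1:=\frac{\zeta_1}{\xi}+\frac{\xi}{\zeta_2}+\zeta_1^2\zeta_2-3\zeta_1,\qquad\Gamma_2:=\frac{(1-\zeta_1\zeta_2)^2}{\zeta_1}.
\]
For $\xi,\zeta_2>0$ and $\zeta_1\ge0$ we have $\Gamma_1\ge0$, with equality only if $\xi=\zeta_1\zeta_2=1$.
\end{lemma}
\begin{proof}
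Since $h'(s)=1-1/s$, we have
\[
\dot W_1=(\zeta_1-1)(1-\zeta_1\zeta_2)+(1-1/\zeta_2)(\xi-\zeta_1\zeta_2)=2\zeta_1-1+\xi-\zeta_1^2\zeta_2-\xi/\zeta_2 .
\]
Adding $(1-1/\xi)(\zeta_1-\xi)=\zeta_1-\xi-\zeta_1/\xi+1$ gives $-\Gamma_1$. Next,
\[
\dot W_2=(1-1/\zeta_1)(1-\zeta_1\zeta_2)+(\zeta_2-1)(\xi-\zeta_1\zeta_2)=(\xi-1)(\zeta_2-1)+(\zeta_2-1/\zeta_1)(1-\zeta_1\zeta_2),
\]
and the last term is $-\Gamma_2$. The first three terms of $\Gamma_1$ have product $\zeta_1^3$. The inequality of arithmetic and geometric means gives $\Gamma_1\ge0$, with equality only if all three terms equal $\zeta_1$.
\end{proof}

\subsection{The network}

We treat unimolecular and Michaelis-Menten networks together. Consider
\begin{equation}\label{eq:open}
\dot x=Ax+N(x)+b_0+e_n\big(ru_1\varphi(t)-u_2\psi(t)y\big)
\end{equation}
with continuous inputs $\varphi,\psi\ge0$. Let $x^*\ge0$ be an equilibrium for $\varphi=\psi=1$, with $x_n^*=r$. We assume that either $N=0$, or $x^*>0$ and assumption (b) of Theorem~\ref{th:MM} holds.

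Let $\hat A$ be obtained from $A$ by adding $q(x_j^*)/x_j^*$ to the entry $(i,j)$ for each term $q(x_j)$ of $N_i$. Then $\hat A$ is Metzler and $\hat Ax^*=Ax^*+N(x^*)$. If $N=0$, then $\hat A=A$. We assume that $\hat A_{11}$ is Hurwitz stable, and define $v,d,\beta,B$ from $\hat A$. Multiplying the equilibrium equation by $v^T$ gives $B=d+u_2-u_1$.

\begin{lemma}\label{lem:net}
Consider a nonnegative solution of \eqref{eq:open} with $x_i>0$ whenever $x_i^*>0$. Then
\begin{align}
\dot E_w&\le\hat A_{11}E_w+\hat A_{12}E_n,\label{eq:Ew}\\
v^T\dot E/r&\le-Bh(\xi)+u_1(1-1/\xi)(\varphi-\xi)-u_2(\xi-1)(\psi-1).\label{eq:S}
\end{align}
\end{lemma}
\begin{proof}
Write $\xi_i:=x_i/x_i^*$ when $x_i^*>0$. The \emph{production terms} of species $i$ are $b_{0,i}$, the terms $A_{ij}x_j$ with $j\ne i$, and the terms of $N_i$. We write $q^*$ for the value of such a term $q$ at $x^*$.

\emph{Step 1. If $q$ depends on $x_j$ and $q^*>0$, then $h(q/q^*)\le h(\xi_j)$.} For a linear term this is an equality. For an activation term, $q/q^*$ lies between $1$ and $\xi_j$. For a repression term, $q/q^*=(1+\rho)/(1+\rho\xi_j)$ with $\rho:=x_j^*/\kappa\le4$, and
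\[
\frac{\mathrm d}{\mathrm d\xi_j}h(q/q^*)=\frac{\rho^2\xi_j}{(1+\rho\xi_j)^2}\,h'(\xi_j).
\]
The fraction is at most $\rho/4\le1$. Integrating from $\xi_j=1$ proves the claim.

\emph{Step 2. Species $i<n$ with $x_i^*>0$.} The equilibrium equation is $\sum_qq^*=-A_{ii}x_i^*$, so that
\[
\dot E_i=(1-1/\xi_i)\sum_q(q-\xi_iq^*).
\]
For $\lambda,s>0$ we have the identity $(1-1/s)(\lambda-s)=h(\lambda)-h(s)-h(\lambda/s)$. Hence a term with $q^*>0$ contributes at most $q^*h(q/q^*)-q^*h(\xi_i)$. The first part vanishes for the basal term. For the other terms it is at most $(q^*/x_j^*)E_j$, by Step~1.

A nonzero term with $q^*=0$ is linear and has $x_j^*=0$. It contributes at most $q=A_{ij}E_j$. Summing over all terms gives $\dot E_i\le(\hat AE)_i$.

\emph{Step 3. Species with $x_i^*=0$.} Here $N=0$. The equilibrium equation forces $b_{0,i}=0$, and $A_{ij}=0$ whenever $x_j^*>0$. Therefore $\dot E_i=(AE)_i$. This completes the proof of \eqref{eq:Ew}.

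\emph{Step 4. The output.} Now $\sum_qq^*=(u_2-u_1-A_{nn})r$, and
\[
\dot y=\sum_q(q-\xi q^*)+ru_1(\varphi-\xi)-ru_2\xi(\psi-1).
\]
The estimates of Step~2 give
\[
\dot E_n\le(\hat AE)_n-(u_2-u_1)E_n+ru_1(1-1/\xi)(\varphi-\xi)-ru_2(\xi-1)(\psi-1).
\]
Add these inequalities with the weights $v\ge0$. Since $v^T\hat A=-d\,e_n^T$, $B=d+u_2-u_1$ and $E_n=rh(\xi)$, we obtain \eqref{eq:S}.
\end{proof}

Taking $\psi=\zeta_2$ and adding Lemmas~\ref{lem:ctrl} and~\ref{lem:net}, we find that the function \eqref{eq:V} satisfies
\begin{equation}\label{eq:Vdot}
\dot V\le-Bh(\xi)-u_1\Gamma_1-u_2\Gamma_2+u_1(1-1/\xi)(\varphi-\zeta_1).
\end{equation}

\section{The linearized dynamics}

In this section $N=0$, $A_{11}$ is Hurwitz stable and the set-point is admissible. We extend \eqref{eq:KG} by setting $G:=1$ if $m=n$. If $k_i=0$, we take $m=n$. Put
\[
c:=u_2+d=u_1+B,\qquad D(s):=s+c+K(0)-K(s).
\]
For $m<n$, both $K$ and $G$ are Laplace transforms of nonnegative functions, and $G(0)=1$. In all cases, we therefore have $|G|\le1$ and $\operatorname{Re}D\ge c\ge u_1$ on the closed right half-plane.

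Linearizing \eqref{eq:CL} and eliminating $w$ gives, for the deviations from equilibrium,
\[
D\tilde\xi=u_1G\tilde\zeta_1-u_2\tilde\zeta_2,\qquad
\tilde\zeta_1=\frac{-a_1a_2\,\tilde\xi}{s(s+a_1+a_2)},\qquad
\tilde\zeta_2=\frac{a_2(s+a_1)\,\tilde\xi}{s(s+a_1+a_2)} .
\]
The characteristic polynomial of the Jacobian matrix is thus $\det(sI-A_{11})\chi(s)$, where
\begin{equation}\label{eq:chi}
\chi(s):=s(s+a_1+a_2)D(s)+a_2u_2(s+a_1)+a_1a_2u_1G(s).
\end{equation}

\begin{lemma}\label{lem:cont}
Suppose that $\chi(\jw)\ne0$ for all $\omega>0$, and that this remains true when, in \eqref{eq:chi}, $c$ is increased and $a_2$ is replaced by any positive number. Then the Jacobian matrix is Hurwitz stable.
\end{lemma}
\begin{proof}
The polynomial $\det(sI-A_{11})\chi(s)$ is monic of degree $n+2$ and depends continuously on $(c,a_2)$. Since $\chi(0)=a_1a_2(u_1+u_2)>0$, it has no imaginary root during the stated changes. We may therefore assume that $c>0$ and that $a_2$ is as small as we wish.

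At $a_2=0$ we have $\chi=s(s+a_1)D$. The polynomial then has a simple root at $0$, and all its other roots lie in the open left half-plane. For small $a_2>0$, the simple root moves to $-a_2(u_1+u_2)/c+o(a_2)<0$.
\end{proof}

\begin{lemma}\label{lem:freq}
Let $\omega>0$, and evaluate $D$ and $G$ at $\jw$. Each of the following conditions implies $\chi(\jw)\neq0$ for all $a_1,a_2>0$.
\begin{enumerate}[(a)]
\item The number $L:=u_2+u_1G$ is nonzero, and
\[
X:=\operatorname{Re}(D/L),\qquad P:=\operatorname{Re}(u_2/L),\qquad Q:=\operatorname{Im}(u_2/L)
\]
are nonnegative and satisfy $X+P\ge1$.
\item We have $c,u_2>0$ and $u_1|G||D|\le u_2\operatorname{Re}D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=\jw$ and $a:=a_1+a_2$.

(a) We have $\chi=s(s+a)D+a_2u_2s+a_1a_2L$. Therefore
\[
\operatorname{Re}\frac{(a-s)\chi}{sL}=(a^2+\omega^2)X+a_2(aP+\omega Q)-a_1a_2>a_1a_2(X+P-1)\ge0 .
\]

(b) Write $\chi=(s+a_1)(\Lambda+a_2u_2)+a_1a_2u_1G$ with $\Lambda:=sD(s+a)/(s+a_1)$. Let $\phi:=\arg D\in(-\pi/2,\pi/2)$. The factor $(s+a)/(s+a_1)$ has its argument in $(-\pi/2,0)$, so $\arg\Lambda\in(\phi,\phi+\pi/2)$.

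If $\operatorname{Re}\Lambda\ge0$, then $|\Lambda+a_2u_2|\ge a_2u_2$. Otherwise $\pi/2<\arg\Lambda<\pi/2+\phi$, and $|\Lambda+a_2u_2|\ge a_2u_2\sin(\arg\Lambda)\ge a_2u_2\cos\phi$. In both cases
\[
|(s+a_1)(\Lambda+a_2u_2)|>a_1a_2u_2\cos\phi\ge a_1a_2u_1|G| . \qedhere
\]
\end{proof}

\section{Global stability under direct actuation}

\subsection{General result}

\begin{proposition}\label{prop:gas}
Let $k_i=0$ or $m=n$, and let the closed loop have an equilibrium at which the assumptions of Lemma~\ref{lem:net} hold. This equilibrium is Lyapunov stable. It attracts every nonnegative solution such that, at some time, $z_1,z_2>0$ and $x_i>0$ whenever $x_i^*>0$.
\end{proposition}
\begin{proof}
The closed loop is \eqref{eq:open} with $\varphi=\zeta_1$ and $\psi=\zeta_2$. By \eqref{eq:Vdot},
\[
\dot V\le-u_1\Gamma_1-u_2\Gamma_2\le0,\qquad\text{and also}\qquad V\ge h(\xi)+u_1W_1+u_2W_2 .
\]
Near the equilibrium $V$ is continuous and small. Since $u_1+u_2>0$, a small value of $V$ keeps $(\xi,\zeta_1,\zeta_2)$ close to $(1,1,1)$. Then \eqref{eq:Ew} and comparison keep $E_w$ small. This proves stability.

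Now take a solution as in the statement. The bound on $V$ confines $\xi$ to a compact subset of $(0,\infty)$ and bounds $\zeta_1,\zeta_2$ from above. By \eqref{eq:Ew}, $w$ is bounded as well. The same bound keeps $\zeta_1$ away from zero if $u_2>0$, and keeps $\zeta_2$ away from zero if $u_1>0$.

Choose $l\in\{1,2\}$ with $u_l>0$. Then $\Gamma_l$ is continuous on the compact closure of the trajectory, and its zeros there satisfy $\zeta_1\zeta_2=1$. As a function of time it is integrable and uniformly continuous. Barbalat's lemma gives $\Gamma_l\to0$, and hence $\zeta_1\zeta_2\to1$.

By Lemma~\ref{lem:limit}, $y\to r$, and then \eqref{eq:Ew} gives $w\to w^*$. On the $\omega$-limit set we thus have $x\equiv x^*$, and $\dot y=0$ reads $u_1(\zeta_1-1)=u_2(\zeta_2-1)$. Together with $\zeta_1\zeta_2=1$, this forces $\zeta_1=\zeta_2=1$.
\end{proof}

\subsection{Unimolecular networks}

\begin{proof}[Proof of Theorem~\ref{th:direct}]
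Global asymptotic stability follows from Lemma~\ref{lem:pos} and Proposition~\ref{prop:gas}. For exponential stability, apply Lemma~\ref{lem:freq}(a) with $G=1$. We get $Q=0$, $P=u_2/(u_1+u_2)$ and $X\ge c/(u_1+u_2)\ge1-P$. These relations persist when $c$ is increased, so Lemma~\ref{lem:cont} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Condition (b) says that $A_{11}$ is Hurwitz stable and $\delta>0$. It implies (c) by Proposition~\ref{prop:eq} and Theorem~\ref{th:direct} with $k_i=0$. Clearly (c) implies (a).

Assume (a). If $A_{11}$ were not Hurwitz stable, there would be a nonzero $\ell\ge0$ and a $\lambda\ge0$ with $\ell^TA_{11}=\lambda\ell^T$. Then $\ell^Tw$ would be nondecreasing along all nonnegative solutions. No solution starting from $w^*+\eps\ell$ with $\eps>0$ could converge to the equilibrium. Hence $A_{11}$ is Hurwitz stable, and Proposition~\ref{prop:eq} gives $\delta>0$.
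\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sat}]
By comparison with the uncontrolled network, $x$ is bounded and $y\le g_0+C_0e^{-\eps t}$ for some $C_0,\eps>0$. The difference $J:=z_1-z_2$ satisfies $\dot J=\theta(r-y)\ge-\theta C_0e^{-\eps t}$. It therefore has a limit $J_\infty\in(-\infty,+\infty]$.

Suppose that $J_\infty$ is finite. The equation $\dot z_1=\mu-\eta z_1(z_1-J)$ then forces $z_1$ to converge to the positive root of $\mu=\eta z(z-J_\infty)$. So $z_2$ converges to some $z_2^\infty\ge0$. Since $A-k_pz_2^\infty e_ne_n^T$ is Hurwitz stable, $x$ converges too. The limit is a nonnegative equilibrium, which contradicts Proposition~\ref{prop:eq} because $\delta\le0$.

Hence $z_1\to\infty$. As $y$ is bounded, the equation for $z_2$ gives $z_2\to0$, and then $x\to-A^{-1}b_0$.
\end{proof}

\subsection{Michaelis-Menten networks}

\begin{proof}[Proof of Theorem~\ref{th:MM}]
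By Proposition~\ref{prop:gas}, it suffices to show that $\hat A_{11}$ is Hurwitz stable. If it is not, take a nonzero $\ell\ge0$ and a $\lambda\ge0$ with $\ell^T\hat A_{11}=\lambda\ell^T$. The equilibrium equation gives
\[
\lambda\ell^Tw^*+\ell^T(b_w+\hat A_{12}r)=0 .
\]
Both terms are nonnegative. Hence $\ell_i=0$ for each $i<n$ that has a positive basal rate or an edge from $\X n$. Moreover, if $\ell_j=0$, then column $j$ of the eigenvector equation gives $\ell_i=0$ for every edge $j\to i$ with $i<n$. Assumption (a) now yields $\ell=0$, a contradiction.
\end{proof}

\section{The AIRC with indirect activation}

Throughout this section $N=0$ and $m<n$. We use the identities $a_1u_1=\theta v_mk_i$, $a_2u_2=\mu k_p$ and $a_1a_2=\eta\mu$.

\subsection{Instability above the basal level}

\begin{proof}[Proof of Theorem~\ref{th:unstable}]
Here $\delta<0$. Fix $k_i>0$ and let $\eta\to\infty$. By \eqref{eq:u}, $u_2\to0$ and $u_1\to|\delta|$. Hence $c\to d$, $a_1$ has a finite positive limit, and $a_2\to\infty$. Locally uniformly on $\operatorname{Re}s>0$,
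\[
\chi(s)/a_2\to\chi_0(s):=s\big(s+d+K(0)-K(s)\big)+\theta k_iv_mG(s).
\]
The function $t\mapsto A_{21}e^{A_{11}t}e_m$ is analytic, nonnegative and not identically zero. Its first nonzero Taylor coefficient at $0$ is therefore positive. Hence $v_mG(s)\sim\nu s^{-q}$ as $s\to\infty$, for some $\nu>0$ and some integer $q\ge1$.

Put $R:=(\theta k_i\nu)^{1/(q+2)}$. As $k_i\to\infty$, locally uniformly on $\operatorname{Re}\sigma>0$,
\[
\chi_0(R\sigma)/R^2\to\sigma^2+\sigma^{-q}.
\]
The limit vanishes at $\sigma=e^{\mathrm j\pi/(q+2)}$, whose real part is positive. By Hurwitz's theorem, $\chi_0$ has a zero with positive real part for all large $k_i$. For each such $k_i$, the same theorem gives such a zero of $\chi$ for all large $\eta$.
\end{proof}

\subsection{Structural stability at low set-points}

\begin{proof}[Proof of Theorem~\ref{th:low}]
The right-hand side of \eqref{eq:low} equals $(u_2^2-u_1^2)c^2$. On the imaginary axis we have $|G|\le1$, $|G||\operatorname{Im}D|\le C$ and $\operatorname{Re}D\ge c>0$. Therefore
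\[
u_1^2|G|^2|D|^2\le u_1^2(\operatorname{Re}D)^2+u_1^2C^2\le u_2^2(\operatorname{Re}D)^2 ,
\]
and this persists when $c$ is increased. Lemmas~\ref{lem:freq}(b) and~\ref{lem:cont} prove the first claim. The second follows from
\[
\delta(2u_1+\delta)(u_1+B)^2\ge2\delta u_1\cdot4u_1B+\delta^2u_1^2=u_1^2\,\delta(\delta+8B). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gene}]
If $\delta<0$, then $d>0$ and $r>g_0$, and Theorem~\ref{th:unstable} provides unstable gains. So let $\delta\ge0$. We have $D=s+c$ and $G=\gamma/(s+\gamma)$. By the identities at the start of this section, every positive triple $(u_1,a_1,a_2)$ is realized by some gains. Moreover,
\[
\inf_{u_1>0}\frac{u_2c}{u_1}=\inf_{u_1>0}\frac{(u_1+\delta)(u_1+B)}{u_1}=\big(\sqrt B+\sqrt\delta\big)^2 .
\]
The stated condition thus says that $\gamma u_1\le cu_2$ for all $u_1>0$.

\emph{Sufficiency.} Let $\lambda:=\gamma+\gamma u_1/u_2$, so that $0<\lambda-\gamma\le c$. In Lemma~\ref{lem:freq}(a) we have $u_2/L=(s+\gamma)/(s+\lambda)$. Hence
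\[
P=\frac{\gamma\lambda+\omega^2}{\lambda^2+\omega^2},\qquad Q=\frac{(\lambda-\gamma)\omega}{\lambda^2+\omega^2},\qquad X=\frac{cP-\omega Q}{u_2}=\frac{c\gamma\lambda+(c-\lambda+\gamma)\omega^2}{u_2(\lambda^2+\omega^2)} .
\]
Using $c\ge\lambda-\gamma$ and $c\ge u_1$, we get
\[
X\ge\frac{u_1\gamma\lambda}{u_2(\lambda^2+\omega^2)}=\frac{\lambda(\lambda-\gamma)}{\lambda^2+\omega^2}=1-P\ge0 .
\]
This persists when $c$ is increased, so Lemma~\ref{lem:cont} applies.

\emph{Necessity.} Fix $u_1>0$ with $\gamma u_1>cu_2$. As $a_1\to\infty$, the function $(s+\gamma)\chi(s)/a_1$ tends locally uniformly to
\[
s^3+(\gamma+c)s^2+(\gamma c+a_2u_2)s+a_2\gamma(u_1+u_2).
\]
By the Routh-Hurwitz criterion, this cubic has roots with positive real part when $a_2(\gamma u_1-cu_2)>\gamma c(\gamma+c)$. Choose such an $a_2$, and then take $a_1$ large.
\end{proof}

\subsection{Global stability for weak activation}

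We first bound $z_1$ independently of $k_i$ and of the initial condition. Ruling out long excursions of $z_1$ by comparison is an idea from \cite{WOS}. There the output is raised by $z_1$ itself, whereas here it is raised by basal production.

\begin{lemma}\label{lem:Z}
Let $A_{11}$ be Hurwitz stable, $\beta>0$ and $\delta>0$. There is a constant $Z$, independent of $k_i\ge0$, such that every nonnegative solution satisfies $z_1(t)\le Z$ for all large $t$.
\end{lemma}
\begin{proof}
Let $x^0$ solve $\dot x^0=Ax^0+b_0$ with $x^0(0)=0$. It is nondecreasing, because $\dot x^0=e^{At}b_0$. If its output $y^0$ never exceeded $r$, then $x^0$ would be bounded, while $v^T\dot x^0=\beta-dy^0\ge\min\{\beta,r\delta\}>0$. This is impossible, so $y^0$ eventually stays above a level larger than $r=\mu/\theta$. We can thus choose $T>1$ and $\eps>0$ with
\begin{equation}\label{eq:T}
\theta e^{-k_p\eps}\int_0^{T-1}y^0(s)\ds>\mu T+1+\eps .
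\end{equation}
Set $Z:=\mu T+(\mu T+1)/(\eta\eps)$. Since $z_1$ is bounded on $[0,T]$, it suffices to prove that
\[
z_1(t+T)\le\max\{Z,\,z_1(t)-1\}\qquad\text{for all }t\ge0.
\]

Suppose that this fails at some $t$. Since $\dot z_1\le\mu$, we have $z_1>(\mu T+1)/(\eta\eps)$ on $[t,t+T]$. Integrating the equation for $z_1$ gives $\eta\int_t^{t+T}z_1z_2<\mu T+1$, and hence $\int_t^{t+T}z_2<\eps$. So there is a $t'\in[t+T-1,t+T]$ with $z_2(t')<\eps$. Integrating the equation for $z_2$ gives
\[
\theta\int_t^{t'}y=z_2(t')-z_2(t)+\eta\int_t^{t'}z_1z_2<\eps+\mu T+1 .
\]
On the other hand, $p(s):=\exp\big(k_p\int_t^{t+s}z_2\big)\,x(t+s)$ satisfies $\dot p\ge Ap+b_0$. By comparison, $y(t+s)\ge e^{-k_p\eps}y^0(s)$ for $0\le s\le T$. This contradicts \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
The case $k_i=0$ is Theorem~\ref{th:main}, so let $k_i>0$. Define
\[
g(t):=A_{21}e^{A_{11}t}e_m/v_m,\qquad \bar g(t):=\int_t^\infty g,\qquad\tau:=\int_0^\infty\bar g,\qquad M:=Z/z_1^* .
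\]
Then $g$ is a probability density on $[0,\infty)$ that decays exponentially. As $k_i\to0$, we have $u_1\to0$ and $u_2\to\delta$, while $a_1$ and $M$ have finite positive limits. There is thus a $\bar k_i>0$ such that, for $k_i<\bar k_i$, condition \eqref{eq:low} holds together with
\begin{equation}\label{eq:small}
24u_1M\le B,\qquad4u_1^2a_1^2\tau^2M<u_2B .
\end{equation}
Theorem~\ref{th:low} gives local exponential stability, and it remains to prove convergence. Fix a nonnegative solution. After a shift of time, we may assume that $\zeta_1\le M$ and that the positivity statements of Lemma~\ref{lem:pos} hold for all $t\ge0$.

\emph{Step 1. Reduction to direct actuation.} Let $w^a(t):=\int_0^te^{A_{11}(t-s)}e_mk_iz_1(s)\ds$ and $w^b:=w-w^a$. Then $\dot w^b=A_{11}w^b+A_{12}y+b_w$ and $w^b(0)=w(0)$. Also $A_{21}w^a=ru_1\varphi$, where
\[
\varphi(t):=\int_0^tg(t-s)\zeta_1(s)\ds\in[0,M].
\]
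Hence $(w^b,y)$ is a nonnegative solution of \eqref{eq:open} with this $\varphi$ and with $\psi=\zeta_2$. By \eqref{eq:u}, the point $\big(-A_{11}^{-1}(b_w+A_{12}r),\,r\big)$ is an equilibrium of \eqref{eq:open} for $\varphi=\psi=1$. Form $V$ from $(w^b,y,z_1,z_2)$ and this point. With $\Delta:=\varphi-\zeta_1$, inequality \eqref{eq:Vdot} reads
\[
\dot V\le-Bh(\xi)-u_2\Gamma_2+\Pi,\qquad\Pi:=-u_1\Gamma_1+u_1(1-1/\xi)\Delta .
\]

\emph{Step 2. A pointwise bound.} Suppose first that $\xi\le1/2$, so that $h(\xi)\ge1/8$. The terms $\zeta_1/\xi$ cancel in $\Pi$. Dropping the negative terms leaves
\[
\Pi\le u_1(2\zeta_1+\varphi)\le3u_1M\le Bh(\xi).
\]
Suppose next that $\xi\ge1/2$. Since $h''(s)=s^{-2}$, Taylor's formula gives $h(\xi)\ge(\xi-1)^2/(2\max\{1,\xi\}^2)\ge(1-1/\xi)^2/8$. Hence
\[
\Pi\le u_1|1-1/\xi||\Delta|\le Bh(\xi)+2u_1^2\Delta^2/B .
\]
In both cases,
\begin{equation}\label{eq:Vweak}
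\dot V\le-\frac{u_2}{M}(1-\zeta_1\zeta_2)^2+\frac{2u_1^2}{B}\Delta^2 .
\end{equation}

\emph{Step 3. The lag.} Integration by parts and \eqref{eq:ctrl} give
\[
\Delta(t)=-\bar g(t)\zeta_1(0)-a_1\int_0^t\bar g(t-s)\big(1-\zeta_1(s)\zeta_2(s)\big)\ds .
\]
By Young's convolution inequality,
\[
\int_0^t\Delta^2\le2M^2\int_0^\infty\bar g^2+2a_1^2\tau^2\int_0^t(1-\zeta_1\zeta_2)^2 .
\]
Integrate \eqref{eq:Vweak} and use the second inequality of \eqref{eq:small}. It follows that $V$ is bounded and that $(1-\zeta_1\zeta_2)^2$ is integrable. Thus $y,z_1,z_2$ are bounded, and so is $w$, because $A_{11}$ is Hurwitz stable. Barbalat's lemma gives $\zeta_1\zeta_2\to1$, and Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\end{document}
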